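# Level Statistics of XXZ Spin Chains near the Free-Fermion Point: Finite-size Effects beyond Exponential Scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Level statistics is studied rigorously for the XXZ ring of $L$ sites with next-nearest-neighbor (NNN) coupling, after complete desymmetrization. Kudo and Deguchi found numerically that this nonintegrable chain is non-Wigner near points of enhanced symmetry, and attributed this to finite-size effects. We prove the effect at the free-fermion point and bound its range. For every $\delta>0$ and all $L$ outside a set of density zero, the spacing distribution, averaged over a window of couplings, shows no level repulsion for couplings up to $e^{-\delta L}$. The crossover to Wigner behavior therefore cannot occur at an exponentially small coupling. For all large $L$ the result holds up to $L^{-6}2^{-L/2}$.

**Keywords:** level statistics, XXZ spin chains, discrete symmetries, finite-size effects, sums of roots of unity

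## 1. Introduction

Random matrix theory gives a standard test of integrability. In a fixed symmetry sector, an integrable Hamiltonian is expected to have the Poisson spacing distribution, and a nonintegrable one the Wigner distribution:
$$P_{\rm Poi}(s)=e^{-s},\qquad P_{\rm Wig}(s)=\frac{\pi s}{2}e^{-\pi s^2/4}.\tag{1}$$
The fraction of spacings below a small $s$ is linear in $s$ in the first case. It is quadratic in the second, which expresses level repulsion.

We consider the periodic spin-$\frac12$ chain
$$H=J_1(T_1+\Delta_1Z_1)+J_2(T_2+\Delta_2Z_2),\tag{2}$$
$$T_l=\sum_{j=1}^L(S^x_jS^x_{j+l}+S^y_jS^y_{j+l}),\qquad Z_l=\sum_{j=1}^LS^z_jS^z_{j+l}.$$
Shiraishi proved that for $J_1J_2\neq0$ it has no translation-invariant conserved quantity of range between $4$ and $L/2$ [1]. Kudo and Deguchi [2] diagonalized it for $L\le18$ and identified two causes of non-Wigner behavior: an unresolved symmetry, and a finite-size effect near points where the symmetry is enhanced. They conjectured that the second effect is general and that its region shrinks as $L$ grows.

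How fast it shrinks has been debated. Numerical studies of level statistics suggest a crossover coupling that vanishes with $L$ [3], possibly as $L^{-3}$ [4,5]. Probes based on eigenstate sensitivity give exponentially small thresholds in related chains [6]. Bulchandani, Huse and Gopalakrishnan [7], building on ref. 8, argued that both scalings occur, with a power law for interactions that move only a few free fermions at a time. These results are numerical or heuristic. Rigorous work on interacting many-body spectra, such as ref. 9, uses disorder. We know of no published theorem on the spacing distribution of (2) with $J_2\ne0$.

In this paper we prove that finite-size effects destroy level repulsion near $\Delta_1=J_2=0$. This is the free-fermion point, one of the points with $sl_2$ loop algebra symmetry [10]. Comparing the perturbation with the level spacing would control only couplings below about $2^{-L}$. We reach $e^{-\delta L}$ for every $\delta>0$ and almost all $L$, which excludes exponential scaling of the crossover at this point. The mechanism also links the two causes found in ref. 2: the finite-size effect is an unresolved approximate symmetry, accurate to better than the level spacing.

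Section 2 fixes the sectors and the statistics. Section 3 proves the absence of level repulsion below an explicit coupling $g_L$. Section 4 bounds $g_L$ from below using the spectrum of the integrable chain. Section 5 gives conclusions, and two appendices contain the fermion calculations.

## 2. Analytical Procedure

We set $J_1=1$ and approach the free-fermion point along
$$\Delta_1=ag,\qquad J_2=bg,\qquad \Delta_2=z+z'g,$$
where the real constants satisfy
$$b\ne0,\qquad (a+2b,\,z)\ne(0,0).\tag{3}$$
This includes fixed $\Delta_2$. It also includes the family $\Delta_1=\Delta_2$ of ref. 2, apart from the line $\Delta_1=-2J_2$. Thus
$$H(g)=T+gV+g^2V',\qquad T=T_1,\quad V=aZ_1+bT_2+bzZ_2,\quad V'=bz'Z_2 .$$
The letters $C$ and $c$ denote positive constants that depend only on $a,b,z,z'$.

**Desymmetrization.** Fix $S^z_{\rm tot}=m$ with $|m|\le\sqrt L$, and fix the total momentum $K$. Put $M=L/2-m$. A nontrivial translation fixes at most $2^{L/2}$ spin configurations, so this subspace has dimension
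$$D_K=\frac1L\binom LM+O(2^{L/2})\ \ge\ c\,2^LL^{-3/2}.\tag{4}$$
Let $G$ be the group generated by reflection, if $K=0$ or $\pi$, and by spin reversal, if $m=0$. It is abelian of order at most $4$. A *sector* is a joint eigenspace of $G$ in this subspace, and $D\le D_K$ denotes its dimension.

**Spacings.** Let $\lambda_1\le\dots\le\lambda_D$ be the eigenvalues of $H(g)$ in a sector. The bulk of the spectrum has width of order $\sqrt L$, so we define
$$F_g(s)=\frac1D\,\#\{i:\lambda_{i+1}-\lambda_i\le s\sqrt L/D\},\qquad \overline F_\rho(s)=\frac1\rho\int_\rho^{2\rho}F_g(s)\,dg .$$
By an *unfolding* we mean an increasing map of the energy axis with slope at most $BD/\sqrt L$, for a fixed $B$. For example, unfolding with the Gaussian density of variance $L/8$ allows $B=2$. The fraction of unfolded spacings that are at most $Bs$ is then at least $F_g(s)$.

**Fermions.** The Jordan–Wigner transformation gives $M$ fermions with momenta in a set $\mathcal K$. Modulo $2\pi$, this set is $\frac{2\pi}L\mathbb Z$ for odd $M$ and $\frac{2\pi}L(\mathbb Z+\frac12)$ for even $M$. A Slater state $|n\rangle$ is labeled by a subset $n\subset\mathcal K$. We put
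$$\mathcal C_l(n)=\sum_{k\in n}\cos lk,\qquad \mathcal S_l(n)=\sum_{k\in n}\sin lk .$$
Then $T|n\rangle=\mathcal C_1(n)|n\rangle$, and the momentum is $K(n)=\sum_{k\in n}k$.

Consider all pairs $n,n'$ with equal particle number and momentum that differ by moving at most $2r$ fermions. Let $\gamma_r$ be the minimum of $1$ and the nonzero values of $|\mathcal C_1(n)-\mathcal C_1(n')|$ over these pairs. Define
$$g_L=\max_{1\le r\le L}\ \gamma_r\,L^{-3}\,2^{-L/(r+1)}.\tag{5}$$

## 3. Next-Nearest-Neighbor Coupled XXZ Spin Chains

### 3.1 Absence of level repulsion after complete desymmetrization

**Theorem 1.** *Assume (3). There is $c_0>0$ such that for each $\varepsilon\in(0,1]$ there are $c_1>0$ and $L_0$ with the following property. For every $L\ge L_0$, every sector and every $0<\rho\le g_L$, at least one of the following holds:*

*(I) $F_g(\varepsilon)\ge c_0$ for every $g\in[\rho,2\rho]$;*

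*(II) $\overline F_\rho(s)\ge c_1s$ for every $s\in[1/L,1]$.*

**Theorem 2.** *Let $\varphi$ be Euler's function.*

*(i) For all $L\ge3$, $\ g_L\ge L^{-6}2^{-L/2}$.*

*(ii) For all $L\ge3$, $\ g_L\ge L^{-3}\,(16L/\varphi(L))^{-\varphi(L)}$.*

*(iii) For every $\delta>0$ and $\epsilon>0$, the bound $g_L\ge e^{-\delta L}$ fails for at most $O(N^\epsilon)$ lengths $L\le N$.*

Part (ii) supplies explicit lengths. If $P$ is the product of sufficiently many of the first primes, then $\varphi(L)/L$ is small for all multiples $L$ of $P$, and $g_L\ge e^{-\delta L}$ for all large such $L$.

**Corollary.** *Fix $B$. There is $\eta_0>0$ such that, for large $L$, every sector and every $\rho\le g_L$, the unfolded spacing distribution averaged over $[\rho,2\rho]$ has Kolmogorov distance at least $\eta_0$ from $P_{\rm Wig}$. For a fraction at least $\eta_0/2$ of the individual couplings in this window, the distance is at least $\eta_0/2$.*

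*Proof.* The Wigner probability of $[0,Bs]$ is at most $B^2s^2$. Choose $\varepsilon$ with $B^2\varepsilon^2\le c_0/2$, and then $s_0\le1$ with $B^2s_0\le c_1/2$. The averaged distribution function exceeds the Wigner one by $c_0/2$ at $B\varepsilon$ in case (I), and by $c_1s_0/2$ at $Bs_0$ in case (II). Let $\eta_0$ be the smaller of these two excesses. The last claim follows because each individual excess is at most $1$. ∎

The same proof applies to the exact GOE spacing law, whose distribution function is also $O(s^2)$.

More generally, every limit $F$ of the functions $\overline F_\rho$, as $L\to\infty$ with $\rho\le g_L$, satisfies $\liminf_{s\downarrow0}F(s)/s>0$. Indeed, either $F$ has an atom at zero, or (I) eventually fails for some $\varepsilon$ and (II) applies. This is what we mean by absence of level repulsion.

### 3.2 Finite-size effects as an approximate mixed symmetry

Let $W$ be the part of $V$ that commutes with $T$. That is, $W_{nn'}=V_{nn'}$ if $\mathcal C_1(n)=\mathcal C_1(n')$, and $W_{nn'}=0$ otherwise. Let $(E_\alpha,w_\alpha)$, $\alpha=1,\dots,D$, be the joint eigenvalues of $T$ and $W$ in the sector.

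**Lemma 1.** *For large $L$ there are Lipschitz functions $x_\alpha$ on $[0,2g_L]$ such that*
$$x_\alpha(0)=E_\alpha,\qquad |x_\alpha'(g)-w_\alpha|\le1\quad\text{for almost all }g.$$
*The ordered numbers $x_\alpha(g)$ differ from the ordered eigenvalues of $H(g)$ by at most $CL^{-2}2^{-L}$.*

The proof uses a Schrieffer–Wolff transformation with a frequency filter, a device familiar from the theory of prethermalization [11,12].

*Proof.* Let $r$ attain the maximum in (5), and put $\gamma=\gamma_r$. We work at fixed $M$ and $K$. Choose a smooth, real, even function $\chi$ that equals $1$ near $0$ and vanishes for $|\omega|\ge1$. With $\omega=\mathcal C_1(n)-\mathcal C_1(n')$, define
$$(\mathcal PY)_{nn'}=\chi(\omega/\gamma)Y_{nn'},\qquad(\mathcal GY)_{nn'}=\frac{1-\chi(\omega/\gamma)}{\omega}Y_{nn'} .$$
The functions $\chi(\omega)$ and $(1-\chi(\omega))/\omega$ lie in $H^1(\mathbb R)$, so they are Fourier transforms of integrable functions. Both maps are therefore weighted integrals of $e^{itT}Ye^{-itT}$. In operator norm,
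$$\|\mathcal PY\|\le C\|Y\|,\qquad\|\mathcal GY\|\le C\|Y\|/\gamma .$$
Moreover $[T,\mathcal GY]=Y-\mathcal PY$.

Put $X=gV+g^2V'$ and $\Omega=\mathcal GY$, and consider the equation
$$Y=e^{\operatorname{ad}\Omega}X-\int_0^1(e^{t\operatorname{ad}\Omega}-1)(Y-\mathcal PY)\,dt.\tag{6}$$
Suppose $\|X\|\le\kappa\gamma$. On the ball $\|Y\|\le2\kappa\gamma$, the right side differs from $X$ by at most $C\kappa^2\gamma$ and has Lipschitz constant at most $C\kappa$. For small fixed $\kappa$ it is a contraction of this ball. Since $\|V\|,\|V'\|\le CL$, iteration from $Y=0$ gives a solution $Y(g)=gV+O(g^2)$ that is analytic in the disk $|g|\le g_*=c\gamma/L$.

The iterates commute with $G$ and are Hermitian for real $g$. Hence $e^\Omega$ is a unitary operator preserving the sector. From
$$e^{\operatorname{ad}\Omega}T=T-\int_0^1e^{t\operatorname{ad}\Omega}(Y-\mathcal PY)\,dt$$
and (6) we obtain
$$e^\Omega H(g)e^{-\Omega}=T+\mathcal PY(g)=T+\sum_{j\ge1}g^jW_j,\qquad\|W_j\|\le C\gamma g_*^{-j}.$$
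The last bound is Cauchy's estimate.

The operators $V$ and $V'$ move at most two fermions. Consider the power series whose coefficient of $g^j$ moves at most $2j$ fermions, for every $j$. This class is closed under products, under $\mathcal P$ and $\mathcal G$, and under uniform limits. So $W_j$ moves at most $2j$ fermions. Its entries also vanish for $|\omega|\ge\gamma$. By the definition of $\gamma_r$, the operators $W_1=W,W_2,\dots,W_r$ commute with $T$.

For $0\le g\le2g_L$ and large $L$ we have $g/g_*\le L^{-1}2^{-L/(r+1)}$. The terms with $j>r$ thus have total norm at most $C\gamma(g/g_*)^{r+1}\le CL^{-2}2^{-L}$. By Weyl's inequality, dropping them changes the ordered eigenvalues by no more than this.

What remains is $T+gW(g)$ with $W(g)=\sum_{j\le r}g^{j-1}W_j$, and $\|W'(g)\|\le CL^2/\gamma$. In each eigenspace of $T$ within the sector, let $w_\alpha(g)$ be the ordered eigenvalues of $W(g)$. They have Lipschitz constant at most $CL^2/\gamma$. The functions $x_\alpha(g)=E_\alpha+gw_\alpha(g)$ then satisfy $|x_\alpha'-w_\alpha|\le CgL^2/\gamma\le C/L$. ∎

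Thus $e^{-\Omega}Te^\Omega$ acts as an extra symmetry at a resolution finer than the level spacing. Levels that start from different eigenvalues of $T$ can cross at that resolution.

### 3.3 Level velocities

Each eigenvalue $E$ of $T$ splits into a fan of levels $x_\alpha$. The next lemma shows that these fans are wide. We say that $x_\alpha$ *has velocity* $v$ if $|x_\alpha'-v|\le R$ almost everywhere, where $R$ is a constant fixed in the proof.

**Lemma 2.** *For large $L$ there are weights $\mu(E)\ge0$, supported on at most $4\cdot3^{L/2}$ points of $[-2\sqrt L,2\sqrt L]$, with $D_K/2\le\sum_E\mu(E)\le D_K$. The following holds either for all $v\ge0$ or for all $v\le0$. There is $p(v)\in(0,1]$ such that, for $L$ large depending on $v$, at least $p(v)\mu(E)$ levels of velocity $v$ start from each $E$.*

*Proof.* The *pattern* of $n$ records the number of fermions in each set $\{k,-k\}$. There are at most $4\cdot3^{L/2}$ patterns, and the pattern determines $\mathcal C_1$ and $\mathcal C_2$. Appendix B defines *good* patterns and proves three facts.

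1. At least half of the $D_K$ Slater states have a good pattern, and these states satisfy $|\mathcal C_1|,|\mathcal C_2|\le2\sqrt L$.
2. Each of these states has $|G|$ mutually orthogonal images under $G$, which are Slater states up to phases.
3. Among the states with momentum $K$ and a given good pattern, the distribution of $y=(\mathcal S_1,\mathcal S_2)/\sqrt L$ tends to that of two independent centered Gaussians of variance $1/8$. The convergence is uniform in the pattern and the sector.

Let $\mu(E)$ count the states with a good pattern and $\mathcal C_1=E$. For such states Appendix A gives
$$\|(W-q(y))|n\rangle\|\le C,\qquad q(y)=-(a+2b)y_1^2-bz\,y_2^2.\tag{7}$$
By (3) the quadratic form $q$ is nonzero, so its range contains $[0,\infty)$ or $(-\infty,0]$. Take $v$ in that half-line. By fact 3, a fraction at least $p_0(v)>0$ of the states counted by $\mu(E)$ satisfy $|q(y)-v|<1$. For them $\|(W-v)|n\rangle\|\le R_0$, with $R_0$ independent of $v$.

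Let $\xi$ be the character of $G$ that defines the sector, and put
$$\psi_n=|G|^{-1/2}\sum_{U\in G}\xi(U)\,U|n\rangle .$$
By fact 2 this is a unit vector in the sector, and distinct orbits give orthogonal vectors. It has $T\psi_n=E\psi_n$ and $\|(W-v)\psi_n\|\le2R_0$. The spectral projection of $W$ onto $[v-4R_0,v+4R_0]$ therefore has expectation at least $3/4$ in $\psi_n$.

There are at least $p_0(v)\mu(E)/4$ such orbits. Taking the trace of the projection shows that at least $3p_0(v)\mu(E)/16$ levels have $E_\alpha=E$ and $|w_\alpha-v|\le4R_0$. Set $R=4R_0+1$ and apply Lemma 1. ∎

### 3.4 Level crossings and small spacings

Many crossings could in principle occur simultaneously and contribute few small spacings. The following lemma handles this. Its first step is the covering argument of the Hardy–Littlewood maximal inequality.

**Lemma 3.** *Let $x_1,\dots,x_N$ be real functions on $[\rho,2\rho]$ with Lipschitz constant $\Lambda$. Let $X_i$ be the number of other functions that meet $x_i$. Let $\mathcal N(g)$ be the number of spacings smaller than $\eta$ in the ordered list of their values at $g$. Then*
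$$\int_\rho^{2\rho}\mathcal N(g)\,dg\ \ge\ \frac18\sum_i\min\Big\{\rho,\frac{\eta X_i}{8\Lambda}\Big\}.$$

*Proof.* Call level $i$ *isolated* at $g$ if, for every $t\ge0$, at most $4t/\eta$ other levels lie within distance $t$ of it.

Suppose level $i$ is not isolated. For some $t$, there are $k>2t/\eta$ levels within distance $t$ on one side of it in the ordered list. More than half of the corresponding $k$ spacings are smaller than $\eta$. So level $i$ lies in a run of $k+1$ consecutive levels, and $k+1$ is at most four times the number of small spacings in the run. Cover all non-isolated levels by such runs, with each level in at most two runs. This shows that at most $8\mathcal N(g)$ levels are not isolated.

Isolation means that the $k$th nearest level is at distance at least $k\eta/4$ for every $k\ge1$. Hence the set $O_i$ of couplings where level $i$ is not isolated is relatively open. It contains every coupling where $x_i$ meets another level.

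If $O_i$ is the whole window, then $|O_i|=\rho$. Otherwise each component $J$ of $O_i$ has an endpoint at which level $i$ is isolated. Any level meeting $x_i$ during $J$ is within $2\Lambda|J|$ of it at that endpoint. There are at most $8\Lambda|J|/\eta$ such levels. Summing over components gives $|O_i|\ge\eta X_i/(8\Lambda)$.

Finally, $\sum_i|O_i|\le8\int\mathcal N\,dg$. ∎

### 3.5 Two sources of non-Wigner behavior: clustering and crossing

We now prove Theorem 1. After reversing the energy axis if necessary, Lemma 2 holds for $v\ge0$. Put
$$d=\sqrt L/D_K,\qquad u=\rho/d,\qquad h=\lceil12R+3\rceil .$$

It suffices to count spacings of size at most $sd/2$ in any subfamily of the $x_\alpha$. Adding the other levels cannot lower this count. For $s\ge1/L$, the error in Lemma 1 is much smaller than $sd$. Since $D\le D_K$, a count of $fD_K$ such spacings gives $F_g(s)\ge f$.

Let $\mu_j$ be the total weight of the bin $[j\rho,(j+1)\rho)$. Let $Q>h$ be an integer, to be chosen depending on $\varepsilon$. Call bin $j$ *light* if
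$$\mu_j+\dots+\mu_{j+Q-1}<Qu/20 .$$
Group the bins into consecutive blocks of $Q$. In each block the light bins weigh less than $Qu/20$, as one sees from the leftmost light bin. For large $L$, at most $5\sqrt L/(Q\rho)$ blocks carry weight. The light bins therefore weigh at most $D_K/4$, and the remaining bins weigh at least $D_K/4$.

Each remaining bin $j$ satisfies at least one of
$$\mu_j+\dots+\mu_{j+h-1}\ge Qu/40,\tag{8}$$
$$\mu_{j+i}\ge u/40\quad\text{for some } i \text{ with } h\le i<Q.\tag{9}$$
So the bins of one of these two types weigh at least $D_K/8$.

**Clustering.** Suppose this holds for (8). Consider the intervals of $h$ bins that begin at bins satisfying (8). A minimal subcover of their union splits into two families of disjoint intervals. We can thus choose $N_w$ disjoint intervals with total weight at least $D_K/16$, each of weight at least $Qu/40$. Their number satisfies
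$$N_w\le\frac{40D_K}{Qu},\qquad N_w\le4\cdot3^{L/2}=o(D_K).$$

At least $p(0)D_K/16$ levels of velocity $0$ start in these intervals. For each $g\in[\rho,2\rho]$ they lie in $N_w$ intervals of length $(h+4R)\rho$, of total length at most $40(h+4R)D_Kd/Q$. The number of their spacings that exceed $\varepsilon d/2$ is therefore at most
$$N_w+\frac{80(h+4R)}{Q\varepsilon}D_K .$$
Choose $Q$ so that the second term is at most $p(0)D_K/64$. For large $L$, at least $p(0)D_K/32$ spacings are then at most $\varepsilon d/2$. This is (I), with $c_0=p(0)/32$ independent of $\varepsilon$.

**Crossing.** Suppose instead that the bins satisfying (9) weigh at least $D_K/8$. Then a single value of $i$ works for a set $\mathcal J$ of bins with weight at least $D_K/(8Q)$. Put $v=2i/3$.

Take a level $x_\alpha$ of velocity $v$ starting in a bin $j\in\mathcal J$, and a level $x_\beta$ of velocity $0$ starting in bin $j+i$. Since $i\ge h$,
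$$x_\beta(\rho)-x_\alpha(\rho)>(i/3-1-2R)\rho\ge0,$$
$$x_\alpha(2\rho)-x_\beta(2\rho)>(i/3-1-4R)\rho\ge0 .$$
The two levels meet in the window. Hence at least $p(v)D_K/(8Q)$ levels each meet at least $p(0)u/40$ others.

Apply Lemma 3 to all levels of velocity $0$ or $v$, with $\Lambda=Q+R$ and $\eta=sd/2$. It gives
$$\frac1\rho\int_\rho^{2\rho}\mathcal N(g)\,dg\ \ge\ \frac{p(v)D_K}{64Q}\cdot\frac{p(0)\,s}{640(Q+R)} .$$
Only finitely many values of $v$ occur for the chosen $Q$. This proves (II), and with it Theorem 1. ∎

## 4. Small Energy Differences of the Integrable Chain

We prove Theorem 2. Bounding $\gamma_r$ is a case of Myerson's problem on small sums of roots of unity [13].

**Part (i).** Momentum conservation forbids moving a single fermion. For a move $k_1,k_2\to k_3,k_4$ with $k_1+k_2\equiv k_3+k_4$,
$$\cos k_1+\cos k_2-\cos k_3-\cos k_4=4\cos\frac{k_1+k_2}2\,\sin\frac{k_1-k_3}2\,\sin\frac{k_2-k_3}2 .\tag{10}$$
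When nonzero, the three trigonometric factors have moduli at least $1/L$, $2/L$ and $2/L$. So $\gamma_1\ge L^{-3}$, and we take $r=1$ in (5).

**Part (ii).** Twice an energy difference in the definition of $\gamma_r$ is a real sum of at most $8r$ roots of unity of order dividing $2L$. It is an algebraic integer of degree at most $\varphi(2L)/2\le\varphi(L)$, and its conjugates have modulus at most $8r$. If it is nonzero, its norm has modulus at least $1$. This gives $\gamma_r\ge(8r)^{-\varphi(L)}$. Take $r=\lfloor L/\varphi(L)\rfloor$ in (5).

**Part (iii).** We use the following theorem of Habegger [14, Theorem 2].

> Let $X\subset\mathbb R^n$ be closed and definable in a polynomially bounded o-minimal structure. Let $X^{\rm alg}$ be the union of its connected semialgebraic subsets of positive dimension. For each $\epsilon>0$ there are $C$ and $\theta\in(0,1]$ with this property. For all $Y\ge1$ and $\lambda\ge1/\theta$, at most $CY^\epsilon$ rational points of height at most $Y$ lie within $Y^{-\lambda}$ of $X$ but not within $Y^{-\theta\lambda}$ of $X^{\rm alg}$.

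Habegger deduced from it a polynomial lower bound for sums of roots of unity of almost every prime order. We adapt this application to composite orders, where a weaker bound is enough for us.

**Lemma 4.** *Let $\mathcal B(\nu,\delta)$ be the set of $N$ for which some sum of at most $\nu$ $N$th roots of unity has modulus in $(0,e^{-\delta N})$. For all $\nu\ge1$ and $\delta,\epsilon>0$, this set has $O(Y^\epsilon)$ elements up to $Y$.*

*Proof.* We use induction on $\nu$. For $\nu=1$ the set is empty. For $\nu\ge2$, let
$$f(t)=1+\sum_{j=1}^{\nu-1}e^{2\pi it_j},\qquad X=\{t\in[0,1]^{\nu-1}:f(t)=0\}.$$
The set $X$ is nonempty, compact and definable in the polynomially bounded structure of restricted analytic functions. The Łojasiewicz inequality gives $\operatorname{dist}(t,X)\le C|f(t)|^\beta$ for some $\beta\in(0,1]$. In this proof constants may depend on $\nu$, $\delta$ and $\epsilon$.

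At every point of $X^{\rm alg}$, some nonempty proper subsum of $f$ vanishes. To see this, take a nonconstant analytic semialgebraic arc in $X$. By Ax's theorem [15], exponentials of algebraic functions that are distinct modulo constants are linearly independent over $\mathbb C$. So the terms of $f$ that are constant along the arc sum to zero, and they form a proper subsum. Points on such arcs are dense in $X^{\rm alg}$, and the condition is closed.

Put $\delta'=\theta\beta\delta/4$. By induction we may discard $\mathcal B(\nu-1,\delta')$. Let $N\in(Y/2,Y]$ be a remaining element of $\mathcal B(\nu,\delta)$, with $Y$ large. After rotating the small sum, we have $0<|f(t)|<e^{-\delta N}$ at a point $t\in N^{-1}\mathbb Z^{\nu-1}\cap[0,1]^{\nu-1}$.

No nonempty proper subsum vanishes at $t$, since its complement would put $N$ in $\mathcal B(\nu-1,\delta')$. Every such subsum therefore has modulus at least $e^{-\delta'Y}$.

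Define $\lambda$ by $Y^{-\lambda}=e^{-\beta\delta Y/3}$. Then $\lambda\ge1/\theta$ and $\operatorname{dist}(t,X)<Y^{-\lambda}$. If $t$ were within $Y^{-\theta\lambda}$ of $X^{\rm alg}$, some proper subsum would have modulus at most $2\pi\nu e^{-\theta\beta\delta Y/3}<e^{-\delta'Y}$. This is impossible, so $t$ is one of the $O(Y^\epsilon)$ points in Habegger's theorem.

Let $N_0$ be the least common denominator of $t$. It divides $N$, and the norm bound gives $|f(t)|\ge\nu^{-N_0}$. Hence $N/N_0\le(\log\nu)/\delta$, and each point $t$ accounts for boundedly many $N$. Summing over dyadic ranges completes the proof. ∎

Now fix $r$ with $(\log2)/(r+1)\le\delta/2$. If $2L\notin\mathcal B(8r,\delta/8)$, then $\gamma_r\ge\frac12e^{-\delta L/4}$. For large $L$, eq. (5) then gives $g_L\ge e^{-\delta L}$. This proves Theorem 2. ∎

## 5. Conclusions

We have proved that the nonintegrable NNN coupled XXZ chain lacks level repulsion near the free-fermion point, after magnetization, momentum, parity and spin reversal have all been resolved. For almost all lengths, the non-Wigner region extends beyond every fixed exponential scale $e^{-\delta L}$. At this point, the finite-size effect proposed in ref. 2 is therefore a theorem with a quantitative range. Its origin is an approximate symmetry that is accurate below the level spacing.

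The result has limits. It excludes level repulsion but does not establish the full Poisson law. It requires small $\Delta_1$ as well as small $J_2$, and it does not prove Wigner behavior at larger couplings. It also stops short of the power law predicted in ref. 7.

The range is limited by the arithmetic of $\gamma_r$. A subexponential lower bound for sums of a fixed number of roots of unity of every order would remove the exceptional lengths in Theorem 2(iii). Such a bound is open [16]. A uniform estimate $\gamma_r\ge L^{-Cr}$, which we do not prove, would give $g_L\ge\exp(-C'\sqrt{L\log L})$ directly from (5).

## Appendix A: Matrix Elements in the Fermion Basis

Let $c_j$ be the Jordan–Wigner fermions, with $c_{j+L}=-(-1)^Mc_j$, and put $\hat n_j=c_j^\dagger c_j$. Then
$$Z_l=\sum_j(\tfrac12-\hat n_j)(\tfrac12-\hat n_{j+l}),\qquad T_2=\tfrac12\sum_j\big[c_j^\dagger(1-2\hat n_{j+1})c_{j+2}+{\rm h.c.}\big].$$
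In a Slater state, $\langle c_j^\dagger c_{j+l}\rangle=(\mathcal C_l+i\mathcal S_l)/L$ and $\langle\hat n_j\rangle=M/L$. Wick's theorem gives
$$\langle Z_l\rangle=\frac{m^2-\mathcal C_l^2-\mathcal S_l^2}L,\qquad\langle T_2\rangle=\frac{2m\,\mathcal C_2+2\mathcal C_1^2-2\mathcal S_1^2}L .$$
If $|m|\le\sqrt L$ and $|\mathcal C_1|,|\mathcal C_2|\le2\sqrt L$, it follows that $|W_{nn}-q(y)|\le C$.

The off-diagonal entries of $V$ come from its quartic terms. They move two fermions, conserve momentum, and have modulus at most $C/L$. By (10), such a move preserves $\mathcal C_1$ only if $k_1+k_2\equiv k_3+k_4\equiv\pi$. At most $L^2$ moves of this kind start from a given state. Hence $\|(W-W_{nn})|n\rangle\|\le C$, which proves (7).

## Appendix B: Fermion Patterns at Fixed Momentum

Let $\mathcal A$ be the set of $k\in\mathcal K\cap(0,\pi)$ for which exactly one of $k,-k$ is occupied. Given the pattern, a state is specified by signs $\sigma_k=\pm1$ for $k\in\mathcal A$. We have
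$$\mathcal S_l=\sum_{k\in\mathcal A}\sigma_k\sin lk,\qquad K(n)=K_0+\sum_{k\in\mathcal A}\sigma_kk,$$
where $K_0\in\{0,\pi\}$ depends only on the pattern.

Call a pattern *typical* if $\mathcal A\ne\pi-\mathcal A$ and, for all integers $0\le j,j'<L$,
$$\Big|\sum_{k\in\mathcal A}\sin jk\,\sin j'k-\frac12\sum_{k\in\mathcal K\cap(0,\pi)}\sin jk\,\sin j'k\Big|\le L^{2/3}.\tag{11}$$
Call it *good* if it is typical and $|\mathcal C_1|,|\mathcal C_2|\le2\sqrt L$.

For a uniformly random subset of $\mathcal K$, the events $k\in\mathcal A$ are independent and have probability $1/2$. By Hoeffding's inequality, at most $CL^22^Le^{-cL^{1/3}}$ states have an atypical pattern. By (4), this is $o(D_K)$.

**Fact 2.** Up to phases, reflection sends $n$ to $-n$, and spin reversal sends $n$ to $\{k:\pi-k\notin n\}$ [2, Appendices B and C]. Reflection changes $n$ because $\mathcal A$ is nonempty. Spin reversal, with or without reflection, changes $\mathcal A$ to $\pi-\mathcal A\ne\mathcal A$.

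**Fact 3.** Fix a typical pattern that contains a state of momentum $K$, and average over uniform signs. For fixed $t\in\mathbb R^2$,
$$\mathbb E\big[e^{it\cdot y}\mathbf 1_{K(n)\equiv K}\big]=\frac1L\sum_{j=0}^{L-1}e^{ij(K_0-K)}\prod_{k\in\mathcal A}\cos\Big(jk+\frac{t_1\sin k+t_2\sin2k}{\sqrt L}\Big).\tag{12}$$

If $\sin jk$ does not vanish identically on $\mathcal K$, then $\sum_{k\in\mathcal K\cap(0,\pi)}\sin^2jk\ge L/4$. By (11) and $|\cos\vartheta|\le e^{-\frac12\sin^2\vartheta}$, the corresponding product is at most $e^{-L/20}$ in modulus for large $L$.

The remaining indices are $j=0$ and possibly $j=L/2$. For them $e^{ij(K(n)-K)}$ does not depend on the signs. It equals $1$, because the pattern contains a state of momentum $K$. Each such term is therefore equal to
$$\prod_{k\in\mathcal A}\cos\frac{t_1\sin k+t_2\sin2k}{\sqrt L}=e^{-|t|^2/16}+o(1).$$
Here we used (11) with $j,j'\in\{1,2\}$, which gives $\sum_{k\in\mathcal A}\sin jk\sin j'k=\frac L8\delta_{jj'}+O(L^{2/3})$.

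Dividing (12) by its value at $t=0$ and applying Lévy's continuity theorem proves fact 3. All errors are uniform in the pattern and the sector. The case $t=0$ also shows that, for large $L$, at most a fraction $3/L$ of the states of a typical pattern have momentum $K$.

**Fact 1.** For a uniformly random $M$-element subset of $\mathcal K$ and $L\ge8$, each of $\mathcal C_1,\mathcal C_2$ has mean zero and variance
$$\frac{M(L-M)}{2(L-1)}\le\frac L7 .$$
By Chebyshev's inequality, at most a fraction $1/14$ of these subsets violate $|\mathcal C_1|,|\mathcal C_2|\le2\sqrt L$. The number of states with momentum $K$ whose pattern is typical but not good is thus at most $\frac3{14L}\binom LM\le D_K/4$ for large $L$. Atypical patterns contribute $o(D_K)$, so fact 1 follows. ∎
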